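\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{Not}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}

\title[The critical exponent of dissipative hyperbolic equations]
{The critical exponent of higher order hyperbolic equations\\ with dissipative lower order terms in high space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

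\begin{abstract}
Let $Q=P_m+\dots+P_r$ be a strictly stable sum of homogeneous operators, and let $\sigma=r-\nu\geq1$. For the equation $Q(\partial_t,\partial_x)u=|D^\nu u|^p$ in $\R^n$, parabolic scaling suggests the critical exponent $(n+2)/(n+1-\sigma)$, and D'Abbicco proved global existence above it for $n\leq2\sigma$. We show that this prediction fails in every dimension $n>2\sigma$ if the low frequencies carry both waves and a diffusive mode. The critical exponent is then the positive root $p_c$ of
\[ (n-1)p^2-(n+2\sigma-5)p-6=0. \]
Small data solutions are global at $p=p_c$, and for subcritical powers near $p_c$ we find the exact exponent of the lifespan. No symmetry is required of the data or of the operator. For $n>3\sigma+1$ we assume a partial curvature condition, which holds for all isotropic operators of this type and, for the nonlinearity $|u|^p$, is generic. For the hyperbolic Blackstock--Crighton equation in $\R^3$ with nonlinearity $|D^2u|^p$, the critical exponent is $\sqrt3$ instead of $5/3$.
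\end{abstract}

\keywords{hyperbolic polynomials, dissipative equations, critical exponent, lifespan, diffusion waves, caustics}
\subjclass[2020]{35L30, 35L76, 35B33, 35B44}

\maketitle

\section{Introduction}\label{sec:intro}

This article deals with the semilinear Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
Q(\partial_t,\partial_x)u=f(D^\nu u), & t\geq0,\ x\in\R^n,\\
\partial_t^ju(0,x)=u_j(x), & j=0,\dots,m-1,
\end{cases}
\end{equation}
where $Q=P_m+P_{m-1}+\dots+P_r$ with $1\leq r<m$, each $P_j$ is a real homogeneous polynomial of degree $j$, and $P_m(1,0)=1$. By $D^\nu u$ we mean the vector of all space-time derivatives of order $\nu$, with $0\leq\nu<r$, and we set
\[ \sigma=r-\nu. \]
The nonlinearity satisfies, for some $p>1$,
\begin{equation}\label{eq:f}
f(0)=0,\qquad |f(v)-f(w)|\leq C\,(|v|+|w|)^{p-1}|v-w|.
\end{equation}
Our aim is to find the power which separates global existence for small data (Theorem~\ref{thm:ex}) from blow-up (Theorem~\ref{thm:bu}).

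\begin{definition}
A polynomial in one variable is \emph{strictly stable} if all its roots have negative real part. Two polynomials of degrees $j$ and $j+1$ \emph{strictly interlace} if their roots are real and simple, and a root of the first lies strictly between any two consecutive roots of the second.
\end{definition}

\begin{hypothesis}\label{hyp:1}
The following conditions hold:
\begin{itemize}
\item $Q(\lambda,i\xi)$ is strictly stable for every $\xi\neq0$, and so is $\lambda^{-r}Q(\lambda,0)$;
\item for every $\xi\neq0$, $P_r(\lambda,\xi)$ and $P_{r+1}(\lambda,\xi)$ strictly interlace, and so do $P_{m-1}(\lambda,\xi)$ and $P_m(\lambda,\xi)$.
\end{itemize}
\end{hypothesis}

The first condition implies $P_j(1,0)>0$ for $r\leq j\leq m$. For $m-r\leq2$, these are the operators of D'Abbicco~\cite[Theorem 1]{DA}; here any number of lower order terms is allowed. The $r$ roots of $Q(\lambda,i\xi)$ which vanish at $\xi=0$ behave like $i\beta_j(\xi)$, up to a damping of size $|\xi|^2$, where $\beta_1<\dots<\beta_r$ are the roots of $P_r(\lambda,\xi)$.

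\begin{definition}
The operator $Q$ \emph{has a diffusive mode} if $P_r(0,\xi)\equiv0$, that is, if one of the $\beta_j$ vanishes identically.
\end{definition}

For $n\geq2$ this forces $r$ to be odd. If $r=1$ there are no waves at low frequencies. If $r\geq3$, the diffusive mode coexists with $r-1$ families of damped waves.

For $m-r\leq2$ and $\sigma-1<n\leq2\sigma$, global small data solutions were constructed in~\cite[Corollary 6.1]{DA} for
\[ p>\bar p=1+\frac{\sigma+1}{n+1-\sigma}. \]
For $f=|u|^p$ and $Q$ with a diffusive mode, nonexistence for $p\leq\bar p$ was proved in all dimensions in~\cite[Proposition 6.1]{DA}. This leaves open the range
\begin{equation}\label{eq:n}
n>2\sigma,
\end{equation}
which we assume from now on. One might expect $\bar p$ to remain critical, as the Fujita exponent does for the damped wave equation with compactly supported data. We show that it is replaced by the solution $p_c>1$ of
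\begin{equation}\label{eq:pc}
\frac{\sigma+1}{p-1}=\frac{n-1}2+\frac3p,\qquad\text{that is,}\qquad (n-1)p^2-(n+2\sigma-5)p-6=0.
\end{equation}
We have $\bar p<p_c<2$, and $(p_c-1)/(\bar p-1)\to2$ as $n\to\infty$. In large dimensions we need some curvature.

\begin{hypothesis}\label{hyp:2}
Let $k=\min\{n-1,\,2n/(\sigma+1)\}$. If $n>3\sigma+1$, then:
\begin{itemize}
\item every root of $P_r(\lambda,\xi)$ which is not a linear function of $\xi$ has a Hessian of rank at least $k$ at each $\xi\neq0$;
\item if $m=r+1$, every root of $P_m(\lambda,\xi)$ has a Hessian of rank at least $k$ at each $\xi\neq0$.
\end{itemize}
\end{hypothesis}

Nothing is assumed if $n\leq3\sigma+1$. In any dimension, Hypothesis~\ref{hyp:2} holds for all isotropic operators with a diffusive mode, and it is generic if $\sigma\geq3$; see \S\ref{sec:examples}.

A solution on $[0,T)$ means a function which satisfies Duhamel's formula, with $D^\nu u\in L^\infty_{\rm loc}([0,T),L^q)$, where $q>2$ is given by Lemma~\ref{lem:dec}. The local theory requires an upper bound $p<p^\sharp$. The number $p^\sharp$, also given by Lemma~\ref{lem:dec}, satisfies
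\begin{equation}\label{eq:sharp}
p^\sharp>p_c,\qquad p^\sharp\geq\frac{n}{(n-2(m-1-\nu))_+}\,.
\end{equation}

\begin{theorem}\label{thm:ex}
Assume~\eqref{eq:n} and Hypotheses~\ref{hyp:1} and~\ref{hyp:2}, and let $f$ satisfy~\eqref{eq:f} with $p_c\leq p<p^\sharp$. If $\mathcal A=\sum_j\|u_j\|_{W^{m+n,1}}$ is sufficiently small, then~\eqref{eq:CP} has a unique global solution, and
\[ \|D^\nu u(t,\cdot)\|_{L^2}\leq C\,(1+t)^{-1/p_c}\,\mathcal A. \]
\end{theorem}

To state the converse, we introduce the moment of~\cite{DA},
\[ M=\sum_{j=r}^mP_j(1,0)\int_{\R^n}u_{j-1}(x)\,dx, \]
and, for $1<p<2$ and $p'=p/(p-1)$, the numbers
\begin{equation}\label{eq:amu}
a=n+\frac12-\frac{(3n+1-2\sigma)p}4,\qquad \mu=n+2-(\sigma+1)p',\qquad \mu_j=\frac{2a}{2-p}\Big(1-\frac{p^j}{2^j}\Big).
\end{equation}

\begin{theorem}\label{thm:bu}
Assume~\eqref{eq:n} and Hypotheses~\ref{hyp:1} and~\ref{hyp:2}, that $Q$ has a diffusive mode, and that $r\geq3$. Let $f=|D^\nu u|^p$ with $1<p<p_c$. Fix real $u_j\in\mathcal C_c^\infty(\R^n)$ with $M>0$, and let $T_\eps$ be the lifespan of the solution with data $\eps u_j$. Then $T_\eps<\infty$ for all sufficiently small $\eps>0$.

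If $\bar p<p<p_c$, then
\begin{equation}\label{eq:life}
\limsup_{\eps\to0}\frac{\log T_\eps}{\log(1/\eps)}\leq2\theta,\qquad\text{where}\quad\frac1\theta=\max_{j\geq0}\frac{\mu_j-\mu}{p^j}>0.
\end{equation}
If, in addition, $(n-1)p^2-(n+2\sigma-5)p\geq2$, which is the case for $p$ near $p_c$, then $T_\eps=\eps^{-2\theta+o(1)}$ as $\eps\to0$.
\end{theorem}

Thus the restriction $n\leq2\sigma$ in~\cite{DA} is optimal. Unlike $\bar p$ in low dimensions, the power $p_c$ belongs to the range of global existence.

\begin{remark}
The exponent can be predicted as follows. Let $\cI(T)$ be the integral of $|D^\nu u|^p$ over $[0,T]\times\R^n$. What the source produces before time $\sqrt T$ is carried by the waves, and at time $T$ it fills a shell of radius $T$ and thickness $\sqrt T$. This gives $\cI(T)\approx T^a\cI(\sqrt T)^p$, so that $\cI$ grows in succession at the rates $T^{\mu_1},T^{\mu_2},\dots$ The diffusive mode, in contrast, keeps the mass $\cI(R)$ in a ball of radius $R$ until time $R^2$, and it cannot sustain more than $R^\mu$. Equation~\eqref{eq:pc} says that $\lim_j\mu_j=\mu$.
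\end{remark}

\begin{remark}
The bound $p<p^\sharp$ only limits the growth of $f$ at infinity, since a function which equals $|v|^p$ near zero, with any $p\geq p_c$, satisfies~\eqref{eq:f} there with the power $p_c$. Theorem~\ref{thm:ex} does not need a diffusive mode, but we claim its sharpness only in the setting of Theorem~\ref{thm:bu}. We do not know whether Hypothesis~\ref{hyp:2} can be removed.
\end{remark}

The closest results concern second order equations. For $u_{tt}-\Delta u-\Delta u_t=|u|^p$, which has damped waves and no diffusive mode, W.~Chen~\cite{C} proved that the Strauss exponent is critical for radial data if $n\geq4$; see the references in~\cite{C} for $n=2,3$. His blow-up proof uses a recursive lower bound for the integral of the source, based on the test functions of Yordanov and Zhang~\cite{YZ}. Our Lemma~\ref{lem:rec} is of the same kind, but the solution outside the wave front has to be controlled without radial symmetry. Georgiev and Kita~\cite{GK} found the critical curve for the system of a wave and a damped wave equation in $\R^3$, where a source near the light cone also feeds a parabolic component. They use explicit positive kernels, which are not available here. That diffusion waves decay more slowly than the heat kernel in $L^p$, $p<2$, goes back to Hoff and Zumbrun~\cite{HZ}.

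Our main tool is a translation invariant norm which expresses that a function is concentrated, at every scale, near a hypersurface. We prove that wave kernels are bounded in this norm uniformly in time, whatever their caustics (Lemma~\ref{lem:thin}). For algebraic phases, this is a multiscale version of the $L^p$ bounds in~\cite{SSS}.

\begin{Not}
Throughout the paper:
\begin{itemize}
\item a dyadic number is one of $1,2,4,\dots$, and $\cD_H$ is the family of the cubes $H(z+[0,1)^n)$, $z\in\Z^n$;
\item $\|g\|_{\ell^s_HL^q}=\big(\sum_{J\in\cD_H}\|g\|_{L^q(J)}^s\big)^{1/s}$;
\item a step function is a function which is constant on each $J\in\cD_1$, and $[g]_q$ is the step function equal to $\|g\|_{L^q(J)}$ on $J$;
\item $\psi:\R\to[0,1]$ is smooth, with $\psi=1$ on $(-\infty,1/2]$ and $\psi=0$ on $[1,\infty)$;
\item hats and convolutions refer to the variable $x$, $\langle x\rangle=1+|x|$, and $\lesssim$ denotes an inequality up to a constant.
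\end{itemize}
\end{Not}

\section{Estimates for the fundamental solution}\label{sec:linear}

We assume~\eqref{eq:n} and Hypotheses~\ref{hyp:1} and~\ref{hyp:2}. The statements of this section are proved in \S\ref{sec:prooflin}.

Let $K$ solve $QK=0$ with data $(0,\dots,0,\delta)$, and put
\[ G=D^\nu K,\qquad \cG F(t)=\int_0^tG(t-s)*F(s)\,ds. \]
Since $P_m$ is strictly hyperbolic, $G(t)$ is supported in a ball $|x|\leq Ct$.

\begin{lemma}\label{lem:dec}
There is a decomposition $G=G_\infty+\sum_{j=1}^r\sum_hG_{j,h}$, where $h$ runs over the large dyadic numbers, with the following properties.
\begin{enumerate}[(i)]
\item $\hat G_{j,h}(t,\xi)=h^{\sigma-1}e^{it\beta_j(\xi)}A_{j,h}(t/h^2,h\xi)$, where $A_{j,h}(\tau,\cdot)$ is supported in $1/2\leq|\xi|\leq2$, and each derivative of $A_{j,h}$ in $(\tau,\xi)$ is $O(e^{-c\tau})$, uniformly in $h$.
\item There is $p^\sharp$ as in~\eqref{eq:sharp} such that, for $1<p<p^\sharp$, one can find $q\in\{p+1,2p\}$ and $\vartheta\in[0,1)$ with
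\begin{equation}\label{eq:Ginf}
[G_\infty(t)*g]_q\lesssim t^{-\vartheta}e^{-ct}\sum_{z\in\Z^n}\langle z\rangle^{-n-1}[g]_{q/p}(\cdot-z).
\end{equation}
\end{enumerate}
\end{lemma}

As $|G_{j,h}|\lesssim h^{\sigma-1-n}$, the function $G-G_\infty$ is bounded. Together with the finite speed of propagation, this gives the rough estimate
\begin{equation}\label{eq:rough}
\|G(t)*g\|_{L^q}\lesssim t^{-\vartheta}(1+t)^{n+1}\|g\|_{L^{q/p}}.
\end{equation}

For $1\leq p<2$, we set
\[ \gamma=\frac1p-\frac12,\qquad b=(n-1)p\gamma,\qquad d=\frac n2+1-\sigma-\gamma>1. \]
A direct computation with~\eqref{eq:amu} shows that
\begin{gather}
a=1+b-\frac{pd}2,\qquad 2a=b-(p-1)\mu,\label{eq:id1}\\
2+p(b-d)=2a-(2-p)b=(p-1)(b-\mu)=\frac{6+(n+2\sigma-5)p-(n-1)p^2}2.\label{eq:id2}
\end{gather}
The quantity in~\eqref{eq:id2} is positive for $1<p<p_c$ and vanishes at $p_c$. We define
\[ \|g\|_Y=\sup_{H\text{ dyadic}}H^{-(n-1)\gamma}\|g\|_{\ell^2_HL^p},\qquad \|g\|_Z=\sup_{H\text{ dyadic}}H^{-b}\|g\|_{\ell^{2/p}_HL^1}, \]
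so that $\||g|^p\|_Z=\|g\|_Y^p$. Translations are uniformly bounded on $Y$.

In the next two lemmas, $\beta$ is any root of $P_r$, $\chi\in\mathcal C_c^\infty(\R^n\setminus\{0\})$, and $\hat W_t=e^{it\beta}\chi$.

\begin{lemma}\label{lem:thin}
Let $1\leq p<2$. Uniformly in $t\in\R$,
\[ \|W_t\|_Y\lesssim1,\qquad\|W_t*g\|_Y\lesssim\|g\|_{L^p}. \]
If $g$ is supported in a ball of radius $L\geq1$, then also $\|W_t*g\|_Y\lesssim L^\gamma\|g\|_{L^2}$.
\end{lemma}

Lemma~\ref{lem:thin} uses no curvature. Curvature enters the next lemma only if $p<\sqrt2$, to compensate the factor $L^\gamma$.

\begin{lemma}\label{lem:avg}
Let $\bar p<p<2$ and $L>0$. Suppose that either
\begin{enumerate}[(i)]
\item all $F(s)$ are supported in one ball of radius $C(1+L)$, and $t\in\R$; or
\item $L\geq1$ and $|t|\leq L$.
\end{enumerate}
Then
\[ \Big\|\int_0^LW_{t-s}*F(s)\,ds\Big\|_Y\lesssim L\,\sup_s\|F(s)\|_{\ell^{2/p}_1L^1}. \]
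\end{lemma}

For dyadic $T$, let $I_T=[T-1,2T-1)$ and
\[ \|v\|_T^p=T^{1+b}\sum_{J\in\cD_T}\sup_{t\in I_T}\|1_J[v(t)]_q\|_Y^p,\qquad |F|_T=T^{1+b}\sum_{J\in\cD_T}\sup_{t\in I_T}\|1_J[F(t)]_{q/p}\|_Z. \]
Suprema in time are essential suprema. Since $q>2$, we have
\begin{equation}\label{eq:emb}
\|v(t)\|_{L^2}+\|v(t)\|_{L^q}\lesssim T^{-(1+b)/p}\|v\|_T,\qquad t\in I_T.
\end{equation}
Both theorems rest on the following estimate.

\begin{proposition}\label{prop:main}
Let $\bar p<p\leq p_c$. Then, with $S$ and $T$ dyadic,
\[ \|\cG F\|_T\lesssim\log^2(2T)\;T^{\frac{1+b}p}\max_{S\leq T}\Big(T^{-\frac d2}\min\{1,\sqrt T/S\}^b+\max\{S,\sqrt T\}^{-d}\Big)|F|_S. \]
The same holds if $(q,q/p)$ is replaced, in the two norms, by any other pair of exponents for which~\eqref{eq:Ginf} is valid.
\end{proposition}

Finally, $G$ is very small outside the propagation cone of $P_r$, although its support is in general larger. Let $Q$ have a diffusive mode and $r\geq3$, so that $\beta_*(\omega):=\beta_r(-\omega)>0$ for $\omega\neq0$. Let $\omega_0$ minimize $\beta_*$ on the unit sphere. Then $\beta_*(\omega)\geq\beta_*(\omega_0)|\omega|$, with equality at $\omega_0$. Hence $\beta_*$ is uniformly convex on a small closed disc $\Omega$, centered at $\omega_0$, in the hyperplane $\omega\cdot\omega_0=1$. We define
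\[ \varrho(t,x)=\max_{\omega\in\Omega}\big(x\cdot\omega-t\beta_*(\omega)\big). \]
This function is Lipschitz and subadditive, and $\varrho(t,x+s\omega_0)=\varrho(t,x)+s$.

\begin{lemma}\label{lem:ext}
Let $\delta,N>0$, let $T$ be large, and let $0<t\leq T$. If $J,J'\in\cD_1$ contain points $x,x'$ with $\varrho(t,x-x')\geq T^{1/2+\delta}$, then
\[ \|G(t)*(1_{J'}g)\|_{L^q(J)}\leq C_{\delta,N}\,T^{-N}\|g\|_{L^{q/p}(J')}. \]
\end{lemma}

\section{Models to which the results apply}\label{sec:examples}

Suppose that $Q$ is a polynomial in $\partial_t$ and $\Delta$ which satisfies Hypothesis~\ref{hyp:1}. It has a diffusive mode exactly when $r$ is odd. In that case the nonzero roots of $P_r$ are multiples of $|\xi|$, and their Hessians have rank $n-1$. If $m=r+1$, then $P_m$ is even in $\lambda$ with simple roots, so none of its roots vanishes. Thus Hypothesis~\ref{hyp:2} holds for all $n$ and $\nu$.

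\begin{example}
The hyperbolic Blackstock--Crighton operator of acoustics is given by
\[ \tau Q=\partial_t\big(\tau\partial_t^3+\partial_t^2-c^2\Delta-(\tau c^2+\kappa_1)\Delta\partial_t\big)-\kappa_2\Delta(\partial_t^2-c^2\Delta), \]
with positive constants. It satisfies Hypothesis~\ref{hyp:1} with $m=4$ and $r=3$, see~\cite[Example 3.2]{DA}. For $f=|u|^p$, the critical exponent is $(n+2)/(n-2)$ if $3\leq n\leq6$, by~\cite{DA}. For every $n\geq7$, Theorems~\ref{thm:ex} and~\ref{thm:bu} show that it is the positive root of
\[ (n-1)p^2-(n+1)p-6=0. \]
For $f=|D^2u|^p$ the new regime starts at $n=3$, where $\bar p=5/3$ and $p_c=\sqrt3$.
\end{example}

\begin{example}
The coupling of elastic waves with Maxwell's equations in $\R^3$ leads to
\[ Q=(\partial_t+\kappa)\big((\partial_t^2-c_1^2\Delta)(\partial_t^2+\kappa\partial_t-c_2^2\Delta)-c_3^2\,\partial_t^2\Delta\big), \]
with positive constants. This operator satisfies Hypothesis~\ref{hyp:1} with $m=5$ and $r=3$, see~\cite[Example 3.3]{DA}. For $f=|D^2u|^p$ we have $p^\sharp=\infty$. Hence all small data give global solutions if, and only if, $p\geq\sqrt3$. Moreover, $T_\eps=\eps^{-2\theta+o(1)}$ in the whole range $5/3<p<\sqrt3$.
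\end{example}

\begin{remark}
If $\sigma\geq3$, Hypothesis~\ref{hyp:2} is generic. Indeed, in the nontrivial case $n\geq11$ and $k\leq n/2$. Let $P$ be strictly hyperbolic of degree $j\geq2$, let $|\omega|=1$, and let $B$ be a small quadratic form in the component of $\xi$ orthogonal to $\omega$. Adding $(\xi\cdot\omega)^{j-2}B(\xi)$ to $P$ changes the Hessian of each root at $\omega$, restricted to $\omega^\perp$, by a fixed nonzero multiple of $B$. Symmetric matrices of corank $l$ have codimension $l(l+1)/2$. By the transversality theorem, for $P$ in an open dense set only coranks with $l(l+1)/2\leq n-1$ occur, and then $n-1-l\geq n/2$. This applies to $P_m$, and to $P_r/\lambda$ if $Q$ has a diffusive mode.
\end{remark}

\section{Proofs of the linear estimates}\label{sec:prooflin}

\subsection*{Proof of Lemmas~\ref{lem:dec}, \ref{lem:thin} and~\ref{lem:avg}}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
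The roots of $P_r$ are simple. We apply the implicit function theorem to $\rho^{-r}Q(\rho z,i\rho\xi')$, where $\rho=|\xi|$ and $\xi'=\xi/|\xi|$, and find that the $r$ small roots are
\begin{equation}\label{eq:low}
\lambda_j(\xi)=i\beta_j(\xi)+R_j(\xi),
\end{equation}
with $\rho^{-2}R_j$ analytic in $(\rho,\xi')$ up to $\rho=0$. By strict interlacing, $\Re R_j\leq-c|\xi|^2$ for small $\xi$, see~\cite[Lemma 2.1]{DA}. The contribution of $\lambda_j$ to a component of $\hat G$ is
\[ e^{\lambda_jt}\,\frac{(\lambda_j,i\xi)^\alpha}{\partial_\lambda Q(\lambda_j,i\xi)},\qquad|\alpha|=\nu, \]
and the quotient is $\rho^{1-\sigma}$ times an analytic function of $(\rho,\xi')$. A dyadic partition of unity near $\xi=0$ gives (i).

In the same way, by~\cite[Lemma 2.2]{DA}, the roots for large $\xi$ are
\begin{equation}\label{eq:high}
\lambda_j(\xi)=i\tilde\beta_j(\xi)+\tilde R_j(\xi),\qquad\Re\tilde R_j\leq-c,
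\end{equation}
where $\tilde\beta_j$ are the roots of $P_m$, and $\tilde R_j$ is analytic in $(1/\rho,\xi')$. The remaining roots at small $\xi$, and all roots at intermediate $\xi$, lie in a compact subset of $\Re\lambda<0$. Their contribution is a contour integral which is smooth in $\xi$. Therefore $\hat G_\infty$ is the sum of a function which is $O(e^{-ct})$ in $\mathcal C_c^\infty$ and of terms $e^{it\tilde\beta_j}B_j(t,\xi)$. Here the $B_j$ vanish near $\xi=0$, and they are symbols of order $-(m-1-\nu)$ with seminorms $O(e^{-ct})$.

By non-stationary phase, $|G_\infty(t,x)|\lesssim e^{-ct}|x|^{-n-1}$ for $|x|\geq C(1+t)$. So, after decreasing $c$, estimate~\eqref{eq:Ginf} follows if convolution with $G_\infty(t)$ maps $L^{q/p}$ to $L^q$ with norm $O(t^{-\vartheta}e^{-ct})$.

Take first $q=2p$. Sobolev embedding gives this bound, with $\vartheta=0$, if $n(p-1)/(2p)<m-1-\nu$. This is the range in the second inequality of~\eqref{eq:sharp}. By~\eqref{eq:pc} and $p_c<2$,
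\begin{equation}\label{eq:pcup}
\frac{p_c-1}2<\frac{\sigma+1}{n+2}.
\end{equation}
Hence this range contains $p_c$ if $m\geq r+2$. It also does if $n\leq3\sigma+1$, because then $n(p_c-1)/(2p_c)<n/4\leq\sigma$.

It remains to consider $m=r+1$ and $n>3\sigma+1$. Take $q=p+1$ and put $y=(p-1)/(p+1)$. We use the classical fact~\cite{L} that an oscillatory integral with large parameter $\lambda$, whose phase has a Hessian of rank at least $k$, is $O(\lambda^{-k/2})$. By interpolation with Plancherel's theorem, the part of $G_\infty$ with frequencies $|\xi|\approx N$ maps $L^{q/p}$ to $L^q$ with norm
\[ \lesssim e^{-ct}N^{ny-\sigma}(1+Nt)^{-ky/2}. \]
We can sum over dyadic $N$, with some $\vartheta<1$, if $ny-\sigma<\min\{1,ky/2\}$. For both possible values of $k$, this follows from $y<(\sigma+1)/(n+2)$. By~\eqref{eq:pcup}, the last inequality holds for all $p$ up to a number larger than $p_c$.
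\end{proof}

The proof of Lemma~\ref{lem:thin} uses three facts from real geometry.
\begin{itemize}
\item The volume of the fibers of a semialgebraic family of bounded sets is a polynomial in globally subanalytic functions of the parameter and in their logarithms~\cite{CLR}. In particular, it is definable in the o-minimal structure $\R_{\rm an,exp}$.
\item If $E:\R^n\to\R$ is definable and $N\geq1$, there is a closed definable null set off which $E$ is $\mathcal C^N$ and the sign of $\partial_1^NE$ is locally constant.
\item The intersections of a definable set with affine subspaces have a uniformly bounded number of connected components.
\end{itemize}
The last two are consequences of cell decomposition, see~\cite[Section 4]{DM}.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
We may assume $t>0$, since $W_0$ is a Schwartz function and the argument applies equally to $-\beta$. Write $\xi=(\xi_1,\tilde\xi)$. After a partition of unity and a rotation, $\chi$ is supported in $\{|\tilde\xi|<\xi_1\}$. The function $\beta$ is semialgebraic, so
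\[ E(x)=\big|\{\eta\in\R^{n-1}:\ |\eta|<1,\ x\cdot(1,\eta)+\beta(1,\eta)>0\}\big| \]
is definable. Let $\Sigma$ be the exceptional set above, with $N=3n$, and let
\[ \Sigma_D=\{x:\ \operatorname{dist}(x,t\Sigma)\leq D\}. \]
We claim that, uniformly in $t>0$, $D\geq1$ and $J\in\cD_H$,
\begin{equation}\label{eq:tube}
|\Sigma_D\cap J|\lesssim DH^{n-1},\qquad\|W_t\|_{L^2(\R^n\setminus\Sigma_D)}\lesssim D^{-n}.
\end{equation}

The first bound is standard (compare~\cite{YC}), and it is trivial for $D\geq H$. For $D<H$, take a grid of mesh $D$ with no vertex in $t\Sigma$. If a closed cube of the grid meets $t\Sigma$, choose a face of minimal dimension $l\geq1$ which meets it. The boundary of this face misses $t\Sigma$, so the face contains a whole component of the intersection of $t\Sigma$ with an $l$-plane of the grid. Only $O((H/D)^{n-l})$ such planes pass near $J$. Hence $O((H/D)^{n-1})$ cubes near $J$ meet $t\Sigma$, which proves the bound.

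For the second bound, let $V=\partial_1^{3n}\big(E(\cdot/t)\big)$ in the sense of distributions. We have
\[ \partial_1\big(E(x/t)\big)=\frac1{2\pi}\int_{|\eta|<1}\int_\R e^{i\rho(x\cdot(1,\eta)+t\beta(1,\eta))}\,d\rho\,d\eta. \]
The change of variables $\xi=\rho(1,\eta)$ gives
\[ \hat V(\xi)=(2\pi)^{n-1}(i\xi_1)^{3n-1}|\xi_1|^{1-n}\,1_{\{|\tilde\xi|<|\xi_1|\}}\,e^{it\xi_1\beta(1,\tilde\xi/\xi_1)}. \]
Therefore $\|V*g\|_{L^2}\lesssim\|g\|_{\dot H^{2n}}$, and $W_t=V*\phi$ for a Schwartz function $\phi$ independent of $t$. Let $\psi_D(x)=\psi(|x|/D)$. If $x\notin\Sigma_D$, then $V$ is a continuous function of constant sign on the ball of center $x$ and radius $D$. So
\[ |W_t(x)|\leq\|\phi\|_{L^\infty}|V*\psi_D(x)|+|V*((1-\psi_D)\phi)(x)|. \]
Both $\psi_D$ and $(1-\psi_D)\phi$ are $O(D^{-3n/2})$ in $\dot H^{2n}$, and~\eqref{eq:tube} is proved.

By H\"older's inequality and~\eqref{eq:tube}, $\|1_{\Sigma_D}w\|_Y\lesssim D^\gamma\|w\|_{L^2}$. Summing over $\Sigma_1$ and the sets $\Sigma_{2D}\setminus\Sigma_D$, we get $\|W_t\|_Y\lesssim1$. If $g$ is supported in $|x|\leq L$ and $D\geq2L$, then
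\[ \|W_t*g\|_{L^2(\R^n\setminus\Sigma_D)}\lesssim D^{-n}\|g\|_{L^1}\lesssim D^{-n}L^{n/2}\|g\|_{L^2}. \]
The same summation, starting from $\Sigma_{2L}$, gives $\|W_t*g\|_Y\lesssim L^\gamma\|g\|_{L^2}$. Other balls are handled by translation.

Finally, the bound $\|W_t\|_Y\lesssim1$ for $p=1$ shows that convolution with $W_t$ maps $L^1$ to $\ell^2_HL^1$ with norm $O(H^{(n-1)/2})$. It is also bounded on $L^2=\ell_H^2L^2$. By the Riesz--Thorin theorem for mixed norms, it maps $L^p$ to $\ell_H^2L^p$ with norm $O(H^{(n-1)\gamma})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Call $w$ the integral, and normalize $\sup_s\|F(s)\|_{\ell_1^{2/p}L^1}=1$. Convolution with a Schwartz function maps $\ell_1^{2/p}L^1$ to $\ell_1^{2/p}L^\infty$. Since $p>\bar p$, we have $n(p-1)>\sigma+1\geq2$, and hence $n(1/p-p/2)\leq(n-1)\gamma$. So H\"older's inequality on each cube of $\cD_H$ gives
\begin{equation}\label{eq:step}
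\|g\|_Y\leq\|g\|_{L^{2/p}}\qquad\text{for step functions $g$.}
\end{equation}
Three cases now follow from Minkowski's inequality in $s$.
\begin{itemize}
\item If $\beta$ is linear, $W_t$ is a translate of a fixed Schwartz function, and we use~\eqref{eq:step}.
\item If $p\geq\sqrt2$, then $\ell_1^{2/p}L^\infty\subset L^p$, and we use the $L^p$ bound of Lemma~\ref{lem:thin}. This covers $n\leq3\sigma+1$, where $\bar p\geq3/2$.
\item If $L\leq1$ in (i), we use $\|W_t\|_Y\lesssim1$ and $\|F(s)\|_{L^1}\lesssim1$.
\end{itemize}

We may thus assume that the Hessian of $\beta$ has rank at least $k$. Extending $F$ by zero, we may also assume that $L$ is dyadic. As in the proof of Lemma~\ref{lem:dec}, convolution with $W_s$ maps $L^{2/p}$ to its dual with norm $O(\langle s\rangle^{-k(p-1)/2})$. Moreover,
\[ k(p-1)>4\gamma=2(2-p)/p. \]
For $k=2n/(\sigma+1)$ this holds because $k(p-1)>2$. For $k=n-1$ it holds because $(n-1)p(p-1)+2(p-1)>n(p-1)>2$. Thus $\langle s\rangle^{-k(p-1)/2}$ belongs to $L^{1/(2\gamma)}(\R)$.

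We follow the usual proof of Strichartz estimates~\cite{GV}. Expanding $\|w\|_{L^2}^2$ as a double time integral and applying Young's inequality, we bound $\|w\|_{L^2}$ by the norm of $F$ in $L^{1/(1-\gamma)}([0,L],\ell_1^{2/p}L^1)$. Since $1/(1-\gamma)\leq2/p$, we obtain, for all $t$ and $F$,
\begin{equation}\label{eq:str}
\Big\|\int_0^LW_{t-s}*F(s)\,ds\Big\|_{L^2}\lesssim L^{1-\gamma}\Big(\frac1L\int_0^L\|F(s)\|_{\ell_1^{2/p}L^1}^{2/p}\,ds\Big)^{p/2}.
\end{equation}
We also have $|W_s(x)|\leq C_N|x|^{-N}$ for $|x|\geq C\langle s\rangle$ and every $N$.

In case (i), write $w=W_t*g$ with $g=\int_0^L\tilde W_{-s}*F(s)\,ds$, where $\tilde W$ is defined with a cutoff equal to $1$ on the support of $\chi$. We may assume that the ball is centered at the origin. Then $\|g\|_{L^2}\lesssim L^{1-\gamma}$, and $|g(x)|\leq C_N|x|^{-N}$ for $|x|\geq C'L$. We apply the last estimate of Lemma~\ref{lem:thin} to the restrictions of $g$ to $|x|\leq C'L$ and to the dyadic annuli outside. This gives $\|w\|_Y\lesssim L$.

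In case (ii), let $J_z=L(z+[0,1)^n)$. Let $x_z$ be the last factor in~\eqref{eq:str} with $1_{J_z}F$ in place of $F$, so that $\|x\|_{\ell^{2/p}}\leq1$. By~\eqref{eq:str} and the decay of $W_s$,
\[ \|w\|_{L^2(J_z)}\lesssim L^{1-\gamma}y_z,\qquad y_z=\sum_{z'}\langle z-z'\rangle^{-n-1}x_{z'},\qquad\|y\|_{\ell^{2/p}}\lesssim1. \]
For $H\leq L$, we get $\|w\|_{\ell_H^2L^p}\leq H^{n\gamma}\|w\|_{L^2}\lesssim LH^{(n-1)\gamma}$. For $H>L$, we use $\|w\|_{L^p(J_z)}\lesssim L^{1+(n-1)\gamma}y_z$ and apply~\eqref{eq:step} to $y$, at the scale $H/L$. The result is again $LH^{(n-1)\gamma}$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:main} and of Lemma~\ref{lem:ext}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By the triangle inequality, at the cost of one logarithm, we may assume that $F$ is supported in $I_S\times J$, with $S\leq T$ and $J\in\cD_S$, and that $|F|_S=1$. For $t\in I_T$, the function $\cG F(t)$ is then supported in a fixed union of $O(1)$ cubes of $\cD_T$. So it suffices to prove, for $t\in I_T$,
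\begin{equation}\label{eq:goal}
\|[\cG F(t)]_q\|_Y\lesssim\log(2T)\Big(T^{-\frac d2}\min\{1,\sqrt T/S\}^b+\max\{S,\sqrt T\}^{-d}\Big).
\end{equation}
By the definition of $Z$, for every dyadic $h$,
\begin{equation}\label{eq:Fh}
\|F(s)\|_{\ell_h^{2/p}L^1}\leq S^{-1}\min\{1,h/S\}^b.
\end{equation}

Let $v_{j,h}$ be the contribution of $G_{j,h}$ to $\cG F(t)$. Define $W_t$ with $\beta=\beta_j$ and with $\chi=1$ on $1/2\leq|\xi|\leq2$. Let $\hat\phi_\tau=-\partial_\tau A_{j,h}(\tau,\cdot)$, so that $A_{j,h}(\tau_0,\cdot)=\int_{\tau_0}^\infty\hat\phi_\tau\,d\tau$ and $|\phi_\tau(x)|\lesssim e^{-c\tau}\langle x\rangle^{-n-1}$. With $\tilde F(s,x)=F(hs,hx)$, we have
\[ v_{j,h}(h\,\cdot)=h^\sigma\int_0^\infty\phi_\tau*w_\tau\,d\tau,\qquad w_\tau=\int_{0\leq t/h-s\leq\tau h}W_{t/h-s}*\tilde F(s)\,ds. \]
After a translation in time, Lemma~\ref{lem:avg} applies to $w_\tau$ in two ways: by (i) with $L=S/h$, and by (ii) with $L=(1+\tau)h$. In view of~\eqref{eq:Fh},
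\[ \|w_\tau\|_Y\lesssim h^{-n-1}\min\{1,(1+\tau)h^2/S\}\min\{1,h/S\}^b. \]
If $S\leq T/4$, then $w_\tau=0$ for $\tau<T/(2h^2)$.

We have $\|[\phi_\tau*w]_\infty\|_Y\lesssim e^{-c\tau}\|w\|_Y$. Also,
\[ \|[g(\cdot/h)]_q\|_Y\leq h^{n/2+\gamma}\|[g]_\infty\|_Y. \]
Indeed, at scales $H\geq h$ this is a change of variables. At scales $H<h$ it follows from $\|\cdot\|_{\ell^2_HL^p}\leq H^{n\gamma}\|\cdot\|_{L^2}$. Combining these estimates, we obtain
\[ \|[v_{j,h}]_q\|_Y\lesssim h^{-d}\min\{1,h/S\}^b\times\begin{cases}e^{-cT/h^2}&\text{if $S\leq T/4$,}\\ \min\{1,h^2/T\}&\text{if $S\geq T/2$.}\end{cases} \]
Since $p\leq p_c$, identity~\eqref{eq:id2} gives $2+b-d>0$. Hence, in both cases, the sum over $h\leq\sqrt T$ is bounded by a multiple of the value at $h=\sqrt T$. On $[\sqrt T,S]$, the function $h^{b-d}S^{-b}$ is largest at an endpoint. For $h\geq\max\{S,\sqrt T\}$ we have a convergent geometric series. This proves~\eqref{eq:goal} for $G-G_\infty$.

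For a step function $g\geq0$, we have $\|g\|_Y\leq\|g\|_{L^\infty}^{1-1/p}\|g\|_Z^{1/p}\leq\|g\|_Z$. By~\eqref{eq:Ginf}, the contribution of $G_\infty$ is therefore $O(e^{-cT})$ if $S\leq T/4$. If $S\geq T/2$, it is $O(T^{-1-b})$, and $T^{-1-b}\leq T^{-(d+b)/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
We first show that, for small $\eta\in\R^n\setminus\{0\}$ and all $\xi\in\R^n$,
\begin{equation}\label{eq:roots}
Q(\lambda,i\xi-\eta)=0\quad\Longrightarrow\quad\Re\lambda\leq\beta_*(\eta)+C|\eta|^2.
\end{equation}
By G\aa rding's theorem~\cite{G}, a homogeneous hyperbolic polynomial does not vanish at complex points whose real part lies in its open hyperbolicity cone. So the roots of $P_r(\cdot,i\xi-\eta)$ have real part at most $\beta_*(\eta)$. By strict hyperbolicity and Rolle's theorem, the same result bounds the real parts of the roots of $\partial_\lambda P_r(\cdot,i\xi-\eta)$ by $\beta_*(\eta)-c|\eta|$.

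Formulas~\eqref{eq:low} and~\eqref{eq:high} extend holomorphically to $\xi+i\eta$ when $|\xi|\geq C_0|\eta|$, with $C_0$ large. For large $\xi$ they give $\Re\lambda_j\leq C|\eta|-c<0$. For intermediate $\xi$, and for the roots which stay away from zero as $\xi\to0$, we have $\Re\lambda<0$ by continuity. For small $\xi$ with $|\xi|\geq C_0|\eta|$, formula~\eqref{eq:low} gives
\[ \Re\lambda_j\leq\beta_*(\eta)-c|\xi|^2+C|\xi||\eta|\leq\beta_*(\eta). \]
If $|\xi|\leq C_0|\eta|$, the small roots are $O(|\eta|)$. If one of them has $\Re\lambda>\beta_*(\eta)$, then, at the point $(\lambda,i\xi-\eta)$,
\[ |\eta|^{r+1}\gtrsim|P_r|\geq\frac{\Re\lambda-\beta_*(\eta)}r\,|\partial_\lambda P_r|\gtrsim(\Re\lambda-\beta_*(\eta))\,|\eta|^{r-1}. \]
This proves~\eqref{eq:roots}.

The function $\partial_t^l\hat K$ is the divided difference of $\lambda^le^{\lambda t}$ at the $m$ roots. It is bounded by the maximum of the derivative of order $m-1$ on their convex hull. Hence, also for $\eta=0$,
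\begin{equation}\label{eq:PW}
|\hat G(t,\xi+i\eta)|\lesssim(1+t)^m\langle\xi\rangle^\nu e^{t\beta_*(\eta)+Ct|\eta|^2}.
\end{equation}

By the finite speed of propagation, we may assume $t\gtrsim\sqrt T$. Let $\hat\phi\in\mathcal C_c^\infty$ equal $1$ on the supports of all $\hat G_{j,h}$. Then $G-G*\phi=G_\infty-G_\infty*\phi$, and this term satisfies the required bound by~\eqref{eq:Ginf}. Let $\phi_1=\phi\,\psi(|x|/\sqrt T)$. All Schwartz seminorms of $\phi-\phi_1$ decay faster than any power of $T$. By~\eqref{eq:PW}, so does $\|G*(\phi-\phi_1)\|_{L^\infty}$.

For $\eta=\omega/\sqrt T$ with $\omega\in\Omega$, the functions $e^{x\cdot\eta}\phi_1$ are bounded in the Schwartz space. Shifting the contour to $\R^n+i\eta$ and choosing the best $\omega$, we get
\[ |G(t)*\phi_1(x)|\lesssim T^me^{-\varrho(t,x)/\sqrt T}, \]
which completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:ex} and~\ref{thm:bu}}\label{sec:proofs}

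We turn the data into a source. Let
\[ U=\psi(t)\sum_{j=0}^{m-1}\frac{t^j}{j!}\,u_j,\qquad v_0=D^\nu U,\qquad F_0=-QU. \]
These functions vanish for $t\geq1$. Since $W^{n,1}\subset\ell_1^1L^\infty$, we have $\|v_0\|_T+|F_0|_T\lesssim\mathcal A$ for $T=1$. Integration by parts gives $\int_0^\infty\!\int F_0\,dx\,dt=M$. The function $u-U$ has zero data, so~\eqref{eq:CP} is equivalent to the following equation for $v=D^\nu u$:
\begin{equation}\label{eq:fix}
v=\mathcal Nv:=v_0+\cG(F_0+f(v)).
\end{equation}
Local existence and uniqueness in $L^\infty_{\rm loc}([0,T),L^q)$ follow from~\eqref{eq:f} and~\eqref{eq:rough}.

\subsection*{Proof of Theorem~\ref{thm:ex}}

Choose $q$ by Lemma~\ref{lem:dec} for the given power $p$, and keep the local exponents $(q,q/p)$. Everywhere else in the definition of the norms and of $b$, $d$, we use $p_c$ in place of $p$. Let
\[ \Lambda(T)=T^b\log^{-\kappa}(2T),\qquad\kappa=\frac{2p_c}{p_c-1},\qquad\|v\|_X=\sup_T\Lambda(T)^{-1/p_c}\|v\|_T. \]
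By~\eqref{eq:id2}, $d=b+2/p_c$. If $|F|_S\leq\Lambda(S)$ for all $S$, the maximum in Proposition~\ref{prop:main} is therefore
\[ \lesssim T^{(b-d)/2}\log^{-\kappa}(2T)=T^{-1/p_c}\log^{-\kappa}(2T). \]
Since $\kappa-2=\kappa/p_c$, we obtain
\begin{equation}\label{eq:X}
\|\cG F\|_X\lesssim\sup_S\,\Lambda(S)^{-1}|F|_S.
\end{equation}
On the unit ball of $X$, the functions $[v(t)]_q$ are uniformly bounded, by~\eqref{eq:emb}. Hence~\eqref{eq:f} and $p\geq p_c$ give
\[ [f(v)-f(w)]_{q/p}\lesssim([v]_q+[w]_q)^{p_c-1}[v-w]_q. \]
H\"older's inequality, applied in each of the integrals and sums defining the norms, yields
\begin{equation}\label{eq:Lip}
|f(v)-f(w)|_S\lesssim(\|v\|_S+\|w\|_S)^{p_c-1}\|v-w\|_S.
\end{equation}
By~\eqref{eq:X} and~\eqref{eq:Lip},
\[ \|\mathcal N0\|_X\leq C\mathcal A,\qquad\|\mathcal Nv-\mathcal Nw\|_X\leq C(\|v\|_X+\|w\|_X)^{p_c-1}\|v-w\|_X. \]
For small $\mathcal A$, the map $\mathcal N$ is a contraction on the ball of radius $2C\mathcal A$. The decay estimate follows from~\eqref{eq:emb}.\qed

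\subsection*{Proof of Theorem~\ref{thm:bu}}

The data are now $\eps u_j$, so the integral of $F_0$ is $\eps M$. The solution and the Picard iterates for~\eqref{eq:fix} are supported in $|x|\leq C(1+t)$. We put
\[ \cI(T)=\eps+\int_0^T\int_{\R^n}|v|^p\,dx\,dt. \]
The first step is the test function argument of~\cite[Proposition 6.1]{DA}, adapted to derivative nonlinearities.

\begin{lemma}\label{lem:up}
If $p\leq\bar p$, then $T_\eps<\infty$. For any $p$, if $R$ is large and $R^2<T_\eps$, then $\cI(R)\leq CR^\mu$, with $C$ independent of $\eps$ and $R$.
\end{lemma}

\begin{proof}
Every monomial of $P_r$ contains $\partial_t$, and $\nu<r$. So we can write $Q=\sum_{|\alpha|=\nu}Q_\alpha D^\alpha$, where each monomial of $Q_\alpha$ either has order at least $\sigma+1$, or has order $\sigma$ and contains $\partial_t$. Let
\[ \varphi=\big(\psi(t/R^2)\,\psi(|x|/(C_1R))\big)^l, \]
with an integer $l\geq mp'$. For large $C_1$ and $R$, we have $\varphi=1$ near the part of the supports of $v$ and $U$ where $t\leq R$. Moreover, $|Q_\alpha(-\partial_t,-\partial_x)\varphi|\lesssim R^{-\sigma-1}\varphi^{1/p}$. Testing $Q(u-U)=F_0+|v|^p$ with $\varphi$ and using H\"older's inequality, we get
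\[ \eps M+\iint|v|^p\varphi\,dx\,dt\lesssim R^{\mu/p'}\Big(\iint_{\varphi<1}|v|^p\varphi\,dx\,dt\Big)^{1/p}. \]
This gives $\cI(R)\lesssim R^\mu$. If $p\leq\bar p$, then $\mu\leq0$, and a global solution would have $v\in L^p((0,\infty)\times\R^n)$. The right-hand side would then tend to zero as $R\to\infty$, contradicting $M>0$.
\end{proof}

From now on $\bar p<p<p_c$. By~\eqref{eq:id2},
\[ 0<\mu<b<\frac{2a}{2-p}=\lim_{j\to\infty}\mu_j. \]
Hence the maximum in~\eqref{eq:life} is positive, and it is attained at some index $j_0\geq1$. Let
\[ T_*=\eps^{-\theta},\qquad\Lambda_j(T)=\eps^{p^j}T^{\mu_j}. \]
Since $\mu_0=0$ and $\mu_{j+1}=a+p\mu_j/2$, we have
\begin{equation}\label{eq:Lam}
\Lambda_0=\eps,\qquad\Lambda_{j+1}(T)=T^a\Lambda_j(\sqrt T)^p,\qquad\Lambda_j(T_*)\leq T_*^\mu=\Lambda_{j_0}(T_*).
\end{equation}
We expect $\cI$ to exceed the bound of Lemma~\ref{lem:up} at about time $T_*$, whereas this forces blow-up only at time $T_*^2$. Thanks to this delay, the solution can be followed by iteration past $T_*$.

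\begin{lemma}\label{lem:long}
There is $\kappa\in(1,2)$ such that, for small $\eps$, the solution exists on $[0,T_*^\kappa]$. If $(n-1)p^2-(n+2\sigma-5)p\geq2$, then every $\kappa\in(1,2)$ is allowed. The iterates $v^{(1)}=0$, $v^{(i+1)}=\mathcal Nv^{(i)}$ satisfy
\begin{equation}\label{eq:Picard}
\sup_{t\leq T_*^\kappa}\|v(t)-v^{(i)}(t)\|_{L^q}\leq\eps^{ci-C},
\end{equation}
with $c,C>0$ independent of $i$ and $\eps$.
\end{lemma}

\begin{proof}
Let $c_1=\min\{1,(p-1)(b-\mu)/2\}>0$. Suppose that $|F|_S\leq BS^{\mu_j}$ for all $S$. The expression to be maximized in Proposition~\ref{prop:main} is then bounded by a function of $S$ which is nondecreasing on $[1,\sqrt T]$ and is a sum of two powers on $[\sqrt T,T]$. Up to a constant, only $S=\sqrt T$ and $S=T$ matter. By~\eqref{eq:id1},
\[ 1+b-\frac{p(d+b)}2=-(p-1)\frac{b+\mu}2,\qquad1+b-pd=-1-(p-1)\mu. \]
Therefore
\begin{equation}\label{eq:pow}
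\|\cG F\|_T^p\lesssim\log^{2p}(2T)\,B^p\big(T^{\mu_{j+1}}+T^{p\mu_j-(p-1)\mu-c_1}\big).
\end{equation}
If $|F|_S$ is bounded by a finite maximum of such powers, we get the maximum of the corresponding right-hand sides.

We claim that, for a suitable $\kappa$, there is $c_2>0$ such that
\begin{equation}\label{eq:slack}
\frac{\Lambda_{j_0+2}(T)}{\Lambda_{j_0+1}(T)}\leq\eps^{c_2},\qquad\big(\Lambda_j(T)T^{-\mu}\big)^{p-1}T^{-c_1}\leq\eps^{c_2}
\end{equation}
for $j\leq j_0+1$ and $1\leq T\leq2T_*^\kappa$. The left-hand sides are monomials in $T$, and at $T=1$ they are positive powers of $\eps$. By~\eqref{eq:Lam}, the first is at most $1$ at $T=T_*^2$, and the second is at most $T_*^{-c_1}$ at $T=T_*$. So the claim holds for $\kappa>1$ close to $1$.

By~\eqref{eq:id2}, the additional condition on $p$ means that $c_1=(p-1)(b-\mu)/2$. By~\eqref{eq:Lam} and~\eqref{eq:id1}, $\Lambda_j(T_*^2)\leq T_*^{2a+p\mu}=T_*^{b+\mu}$. In this case the second expression in~\eqref{eq:slack} is also at most $1$ at $T=T_*^2$, and every $\kappa<2$ is allowed.

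Now let $\delta_0=\delta>0$ and $\delta_{j+1}=\delta+p\delta_j$, and define
\[ \Lambda(T)=\max_{0\leq j\leq j_0+1}\eps^{-\delta_j}\Lambda_j(T),\qquad\|v\|_X=\max_{T\leq2T_*^\kappa}\Lambda(T)^{-1/p}\|v\|_T. \]
We fix $\delta$ so small that $\delta_{j_0+2}\leq c_2$, and we take $B=\eps^{p^j-\delta_j}$ in~\eqref{eq:pow}. Apart from the logarithm, the first term there equals $\eps^\delta\eps^{-\delta_{j+1}}\Lambda_{j+1}(T)$. This is at most $\eps^\delta\Lambda(T)$, by definition if $j\leq j_0$ and by~\eqref{eq:slack} if $j=j_0+1$. The second term is at most $\eps^{c_2-p\delta_j}\Lambda_j(T)\leq\eps^\delta\Lambda(T)$. Thus, for small $\eps$,
\[ \|\cG F\|_X\leq\eps^{\delta/(2p)}\max_{S\leq2T_*^\kappa}\Lambda(S)^{-1}|F|_S. \]
Estimate~\eqref{eq:Lip} holds with $p$ in place of $p_c$. Also, $|F_0|_1\lesssim\eps\leq\Lambda(1)$ and $\|v_0\|_X\lesssim\eps^{1-1/p}$. So $\mathcal N$ is a contraction on the unit ball of $X$, with constant $O(\eps^{\delta/(2p)})$. Finally, \eqref{eq:Picard} follows from~\eqref{eq:emb}.
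\end{proof}

The fast convergence of the iterates prevents the solution from running ahead of the wave front. This is what the next lemma needs.

\begin{lemma}\label{lem:rec}
Fix $\kappa'\in(0,\kappa)$ and $\delta'>0$, and let $T=T_*^{\kappa'}$. For small $\eps$,
\[ \cI(T)\geq T^{a-\delta'}\,\cI(\sqrt T)^p. \]
\end{lemma}

\begin{proof}
Let $h=T^{1/2+2\delta}$, with $\delta>0$ small. We call a quantity negligible if it is $O(\eps^N)$ for every $N$. Note that $T$ is a fixed power of $1/\eps$.

We first show that the restriction of $v$ to $\{\varrho\geq h\}$ is negligible in $L^\infty([0,T],L^q)$. Let $D=T^{1/2+\delta}$. We claim that each $v^{(i)}$ is negligible on $\{\varrho\geq iD\}$. This is trivial for $i=1$. Assume it for $i$, and split $F_0+|v^{(i)}|^p$ into its parts on $\{\varrho\geq iD\}$ and on $\{\varrho<iD\}$. Both $F_0$ and $v_0$ vanish on $\{\varrho\geq D\}$. So the first part has a negligible effect, by~\eqref{eq:rough}. The second part is $O(\eps^{-C})$ in $L^{q/p}$, by~\eqref{eq:Picard}. If $\varrho(t,x)\geq(i+1)D$ and $\varrho(s,y)<iD$, then $\varrho(t-s,x-y)\geq D$ by subadditivity. Lemma~\ref{lem:ext} applies, and only $O(T^n)$ unit cubes are involved. This proves the claim for $i+1$.

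Given $N$, choose $i$ with $ci-C\geq N$ in~\eqref{eq:Picard}. For small $\eps$ we have $iD\leq h$, so $v=O(\eps^N)$ on $\{\varrho\geq h\}$, as asserted.

For $\omega\in\Omega$, the implicit function theorem gives a real number $\zeta$ such that
\[ Q(\zeta,-\omega/h)=0,\qquad\zeta=\beta_*(\omega)/h+O(h^{-2}). \]
Let $g\geq0$ be smooth, with $g(s)=e^s$ for $s\leq2$ and $g(s)=0$ for $s\geq3$, and put
\[ \varphi_\omega=\psi(t/T)\,g(x\cdot\omega/h-t\zeta). \]
Since $T/h^2\to0$, the argument of $g$ is less than $2$ in the region $\mathcal R=\{0\leq t\leq T,\ \varrho\leq h\}$. Therefore, in $\mathcal R$, we have $(\omega_0\cdot\nabla)^\nu\varphi_\omega=h^{-\nu}\varphi_\omega$ and
\[ Q(-\partial_t,-\partial_x)\varphi_\omega=e^{x\cdot\omega/h-t\zeta}\sum_{l=1}^m\frac{\partial_\lambda^lQ(\zeta,-\omega/h)}{l!\,(-T)^l}\,\psi^{(l)}(t/T). \]
The sum vanishes for $t\leq T/2$. It is $O(T^{-1}h^{1-r})$, because $|\partial_\lambda^lQ(\zeta,-\omega/h)|\lesssim h^{l-r}$ and $h\leq T$.

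We test $Q(u-U)=F_0+|v|^p$ with $h^\nu(\omega_0\cdot\nabla)^\nu\varphi_\omega$, and we move $(\omega_0\cdot\nabla)^\nu$ onto $u-U$. The resulting identity involves $u-U$ only through $v-v_0$. All derivatives of $\varphi_\omega$ are bounded, so the integrals outside $\mathcal R$ are negligible.

On the support of $F_0$ we have $\varphi_\omega=1+O(1/h)$. On the part of $\mathcal R\cap\operatorname{supp}v$ where $t\leq h$, we have $\varphi_\omega\gtrsim1$. Since $M>0$, and since negligible terms can be absorbed by $\cI(h)\geq\eps$, it follows that
\[ \cI(h)\lesssim T^{-1}h^{1-\sigma}\iint_{\mathcal R\cap\{t\geq T/2\}}|v|\,e^{(x\cdot\omega-t\beta_*(\omega))/h}\,dx\,dt, \]
uniformly in $\omega$. We now integrate over $\Omega$. By the uniform convexity of $\beta_*$,
\[ \int_\Omega e^{(x\cdot\omega-t\beta_*(\omega))/h}\,d\omega\lesssim(h/t)^{\frac{n-1}2}e^{\varrho(t,x)/h}. \]
Integrating first in the direction $\omega_0$, we see that the integral of $e^{p'\varrho/h}$ over $\mathcal R\cap\{|x|\leq CT\}$ is $O(hT^n)$. By H\"older's inequality,
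\[ \cI(\sqrt T)\leq\cI(h)\lesssim T^{-1}h^{1-\sigma}(h/T)^{\frac{n-1}2}(hT^n)^{\frac1{p'}}\,\cI(T)^{\frac1p}=T^{-\frac ap+O(\delta)}\,\cI(T)^{\frac1p}. \]
The lemma follows by taking $\delta$ small.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:bu}]
Fix $\kappa'\in(1,\kappa)$ and let $R=T_*^{\kappa'}$. We apply Lemma~\ref{lem:rec} at the $j_0$ times $R,R^{1/2},\dots,R^{2^{1-j_0}}$, and we use $\cI\geq\eps$ at the last step. By~\eqref{eq:Lam},
\[ \cI(R)\geq R^{-j_0\delta'}\Lambda_{j_0}(R)=R^{\mu-j_0\delta'}\,(R/T_*)^{\mu_{j_0}-\mu}. \]
We have $\mu_{j_0}>\mu$. Choosing $\delta'$ small, we find that $R^{-\mu}\cI(R)\to\infty$ as $\eps\to0$. By Lemma~\ref{lem:up},
\[ T_\eps\leq R^2=\eps^{-2\theta\kappa'} \]
for small $\eps$. Since $\kappa'$ can be taken arbitrarily close to $1$, this proves~\eqref{eq:life}. Under the additional condition on $p$, Lemma~\ref{lem:long} gives $T_\eps\geq\eps^{-\theta\kappa}$ for every $\kappa<2$ and small $\eps$. Hence $T_\eps=\eps^{-2\theta+o(1)}$.
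\end{proof}

\end{document}
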